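\documentclass[twocolumn,aps,prd,floatfix,nofootinbib]{revtex4}

\usepackage{amsmath,amssymb,bm,slashed}

\newcommand{\nn}{\nonumber}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\LQ}{\Lambda_{\rm QCD}}

\begin{document}

\title{Short-distance factorization of very hindered magnetic-dipole transitions in quarkonium at next-to-leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A hindered magnetic-dipole ($M1$) transition such as $\Upsilon(3S)\to\eta_b\gamma$ probes the excited quarkonium only over the size of the ground state. We show that, for a weakly coupled ground state, the amplitude factorizes into the wave function at the origin of the excited state, which need not be Coulombic, and a perturbative kernel. We compute this kernel through next-to-leading order in $\alpha_s$ as a function of the photon energy, including all terms of order $\alpha_s v^2$. The rate then follows from masses, leptonic widths and the ground-state hyperfine splitting, without a potential model. The ``hard-scattering'' formula of Jia, Xu and Zhang turns out to contain only part of the leading order. The new correction is large. It lowers the branching fractions of $\Upsilon(2S,3S)\to\eta_b\gamma$ from $(11,17)\times10^{-4}$ to $(6.5,9.0)\times10^{-4}$, toward the measured $(5.5,5.1)\times10^{-4}$.
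\end{abstract}

\maketitle

Radiative transitions have been used to chart bound-state spectra since the early days of atomic physics, and they serve the same purpose in heavy quarkonium~\cite{QWG}. The hindered magnetic-dipole ($M1$) transitions, which change both the total spin and the radial quantum number, have a special place among them. On the experimental side they give access to spin-singlet states, and $\eta_b$ was discovered in $\Upsilon(3S)\to\eta_b\gamma$~\cite{BaBar}. On the theoretical side their amplitudes vanish in the nonrelativistic limit, so the entire rate is a test of the corrections to that limit.

For transitions to the ground state it is customary to write
\begin{subequations}
\label{width}
\begin{align}
\Gamma[n\,{}^3S_1\to 1\,{}^1S_0+\gamma]&=\frac43\,\alpha e_Q^2\,\frac{k^3}{m^2}\,|I_+|^2,\\
\Gamma[n\,{}^1S_0\to 1\,{}^3S_1+\gamma]&=4\,\alpha e_Q^2\,\frac{k^3}{m^2}\,|I_-|^2,
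\end{align}
\end{subequations}
where $m$ and $e_Q$ are the mass and fractional charge of the quark and $k$ is the photon energy. At zeroth order in the quark velocity $v$, $I_\pm$ is the overlap of two orthogonal wave functions. The terms of order $v^2$ were first obtained in potential models~\cite{FS,GOS}, whose predictions for $\Upsilon(nS)\to\eta_b\gamma$ are widely scattered~\cite{GR}.

Brambilla, Jia and Vairo~\cite{BJV} derived the $\mathcal O(v^2)$ amplitude in potential nonrelativistic QCD (pNRQCD) and evaluated it for Coulombic states. Pineda and Segovia~\cite{PS} added higher orders of the static potential and the leading hard logarithms, which improved the description of $\Upsilon(2S)\to\eta_b\gamma$. Both analyses are complete only at leading order (LO) for hindered transitions. Both also treat the initial state as weakly coupled, which is doubtful for $2S$ and more so for higher levels. Lattice NRQCD avoids this assumption~\cite{LW,HPQCD}. It gives $\mathcal B[\Upsilon(2S)\to\eta_b\gamma]=5.4(1.8)\times10^{-4}$~\cite{HPQCD}, but the $3S$ amplitude of Ref.~\cite{LW} has an error of about $50\%$.

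Jia, Xu and Zhang~\cite{JXZ} proposed a factorization formula aimed at just these very hindered transitions. They counted the photon momentum as $mv$ and convolved a one-gluon-exchange kernel with two model wave functions. They left open the next-to-leading order (NLO) correction to the kernel.

In this work we establish a stronger factorization and carry it to NLO. The starting point is that the transition takes place inside the ground state, whose radius $1/q_B\sim1/(m\alpha_s)$ is small. There the shape of the excited wave function is perturbative, and all that it retains of long distances is its energy and its normalization. Both can be measured. We assume $m\alpha_s^2\gg\LQ$, with $v\sim\alpha_s$ for the ground state, and three massless flavors. We also assume that the initial state is a narrow $S$ wave, not accidentally degenerate with a $D$-wave or hybrid level. Under these assumptions we obtain $I_\pm$ up to relative corrections of order $\alpha_s^2$ and powers of $\LQ/(m\alpha_s^2)$. To our knowledge neither the factorization nor the complete NLO amplitude has been given before, even for the $2S$ state.

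A short detour through atomic physics shows where the idea comes from. The photoeffect at high energy is decided close to the nucleus. Its cross section in a screened atom is therefore the point-Coulomb one, rescaled by the normalization of the bound state at the origin~\cite{Pratt}. Quantum-defect theory~\cite{Seaton} rests on a similar separation of an inner and an outer region. We borrow this reasoning, with confinement in place of screening.

We first need the spin-flip coupling to the photon through order $\alpha_s^3$. Its ingredients are known~\cite{GOS,BJV}. We collect them here, keeping the anomalous magnetic moment $\kappa=C_F\alpha_s/(2\pi)$ and the one-loop static potential $V(r)$. Let $\mathbf r$ and $\hat{\mathbf q}$ be the relative coordinate and momentum, and $H_0=\hat{\mathbf q}^2/m+V$. We quote each term in units of $-(ee_Q/2m)(\bm\sigma_1-\bm\sigma_2)\cdot\mathbf B$, averaged over directions. Subleading constants are dropped, since they have no off-diagonal elements.

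(i) The Pauli term, including retardation, gives $(1+\kappa)(1-k^2r^2/24)$.

(ii) The $1/m^3$ operators of NRQCD, whose coefficients obey $c_{W1}-c_{W2}=1$ and $c_{p'p}=\kappa$~\cite{Manohar}, give $-(3+\kappa)\hat{\mathbf q}^2/(6m^2)$.

(iii) The spin-orbit coupling of each quark to the photon has coefficient $1+2\kappa$. At first order in $\mathbf k\cdot\mathbf r$ it gives $(1+2\kappa)\,ik\,\mathbf r\cdot\hat{\mathbf q}/(12m)$.

(iv) Poincar\'e invariance~\cite{Gromes} fixes the part of the spin-orbit potential that depends on the total momentum $\mathbf P$:
\begin{equation}
\delta V=-\frac{V'}{8m^2r}\,(\bm\sigma_1-\bm\sigma_2)\cdot(\mathbf r\times\mathbf P)=[H_0,G],
\end{equation}
with $G=i(\bm\sigma_1-\bm\sigma_2)\cdot(\hat{\mathbf q}\times\mathbf P)/(8m^2)$. The recoiling final state is thus $\langle f|(1+G)$ at $\mathbf P=-\mathbf k$. Together with the electric-dipole coupling $-ee_Q\,\mathbf r\cdot\mathbf E$, this gives $ik\,\mathbf r\cdot\hat{\mathbf q}/(12m)$.

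(v) Gauge invariance replaces $\mathbf P$ by $\mathbf P+ee_Q\,\mathbf r\times\mathbf B$ in $\delta V$, which gives $-rV'/(6m)$.

Between levels separated by $k$, the commutator $[H_0,r^2]$ yields $i\langle\mathbf r\cdot\hat{\mathbf q}\rangle=mk\langle r^2\rangle/4$. The terms in $k^2r^2$ from (i), (iii) and (iv) then cancel. Orthogonality gives $\langle\hat{\mathbf q}^2\rangle=-m\langle V\rangle$. Finally, subtracting the triplet and singlet Schr\"odinger equations shows that the overlap of the two wave functions is $\pm\langle V_{\rm hf}\rangle/k$, where $V_{\rm hf}$ is the triplet potential minus the singlet one. Hence $I_\pm=\langle 1S|\mathcal T_\pm|nS\rangle$, with
\begin{equation}
\mathcal T_\pm=\pm(1+\kappa)\frac{V_{\rm hf}}{k}+\frac{(3+\kappa)V-rV'}{6m}.
\label{kernel}
\end{equation}
At $\kappa=0$ this is equivalent to the formula of Refs.~\cite{BJV,PS}, by the identity $mk^2\langle r^2\rangle=\langle 8V+4rV'\rangle$.

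Nothing else contributes at order $\alpha_s^3$, as one sees by going through the possible sources.

\emph{Higher orders in $v$.} With $k\sim mv^2$, a one-body or one-gluon-exchange term of odd order in $v$ is odd in the relative variables, and vanishes between $S$ states. The next such terms are therefore of order $v^4$. Corrections to the wave functions from the $1/m$ and $1/m^2$ potentials, including $S$--$D$ mixing, change Eq.~(\ref{kernel}) only at relative order $v^2$.

\emph{Soft and hard loops.} It was proved in Ref.~\cite{BJV}, to all orders in $\alpha_s$, that soft gluons do not renormalize the $1/m$ magnetic operator and generate only the term (v) at order $1/m^2$. Soft loops at order $1/m^3$ start at $\alpha_s^2v^2$, and four-quark operators with a photon field start at $\alpha_s^2v^3$. A photon attached to a light-quark loop would enter at order $\alpha_s^3$, but the charges of $u$, $d$ and $s$ sum to zero.

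\emph{Ultrasoft gluons.} The loop with two chromoelectric dipole vertices is of order $\alpha_sv^2$. It is spin independent, and $\bm\sigma_1-\bm\sigma_2$ commutes with the spin-independent Hamiltonian in the singlet and octet sectors alike. It therefore induces no hindered transition~\cite{BJV}. Inserting a spin-dependent potential or a subleading photon operator costs another $v^2$. An electric-dipole photon combined with a chromoelectric--chromomagnetic loop is nominally of order $\alpha_sv^2$. However, it involves the gluonic correlator $\langle E^iB^j\rangle$ at a single point in space, which vanishes by parity.

We now turn to the factorization. Let $E=M_n-2m$, which for a narrow state is at most of order $\LQ$. Choose a radius with $1/q_B\ll r_c\ll\alpha_s/\LQ$. For $r<r_c$ the repulsive octet potential $\alpha_s/(6r)$ is far above $E$ and $\LQ$. The hybrid and open-flavor channels are closed there, and their virtual effects are the ultrasoft corrections just discussed.\footnote{Their nonperturbative part is of the type studied in Ref.~\cite{VL}. It is suppressed by powers of $\LQ/(m\alpha_s^2)$ and is not computed here.} Whatever happens outside, the radial wave function obeys the perturbative Schr\"odinger equation inside. That equation has a single regular solution, so
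\begin{equation}
R_n(r)=R_n(0)\,\varphi_E(r)\qquad(r<r_c),
\end{equation}
where $H_0\varphi_E=E\varphi_E$ and $\varphi_E(0)=1$. No condition is imposed on $\varphi_E$ at infinity.

Every matrix element used above contains the ground-state wave function, which falls as $e^{-q_Br}$, and photon emission does not change $r$. Since the initial state has unit norm, the Cauchy--Schwarz inequality bounds the region $r>r_c$ by $e^{-q_Br_c}$ times powers. The surface terms in the commutator identities are equally small. For $E$ at or above the $2S$ level, $\varphi_E$ grows no faster than about $e^{q_Br/2}$, so extending its integral to infinity also makes an exponentially small error. We arrive at
\begin{equation}
I_\pm=R_n(0)\int_0^\infty\!dr\,r^2\,R_1(r)\,\mathcal T_\pm(r)\,\varphi_E(r).
\label{fact}
\end{equation}
The integral is perturbative. The factor in front follows from the leptonic widths, in whose ratio the one-loop correction cancels:
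\begin{equation}
\frac{R_n(0)^2}{R_1(0)^2}=\frac{M_n^2\,\Gamma_{ee}(nS)}{M_1^2\,\Gamma_{ee}(1S)}\,\big[1+\mathcal O(\alpha_s^2)\big].
\label{lept}
\end{equation}

To evaluate Eq.~(\ref{fact}) we write the one-loop static potential~\cite{static} as
\begin{align}
V&=-\frac{2q_B}{mr}\,\big[1+\epsilon L(q_Br)\big],\qquad \epsilon=\frac{\beta_0\alpha_s}{2\pi},\nn\\
L(x)&=\ln2x+\gamma_E-1,\nn\\
\frac{2q_B}{mC_F\alpha_s}&=1+\frac{\alpha_s}{\pi}\Big[\frac{a_1}{4}+\frac{\beta_0}{2}\Big(\ln\frac{\mu}{2q_B}+1\Big)\Big].
\label{V}
\end{align}
Here $\alpha_s=\alpha_s(\mu)$ in the $\overline{\rm MS}$ scheme, $\beta_0=\frac{11}{3}C_A-\frac43T_Fn_f$ and $a_1=\frac{31}{9}C_A-\frac{20}{9}T_Fn_f$. The constant in $L$ makes $\langle L/r\rangle$ vanish in the ground state, whose energy is therefore $-q_B^2/m$ through NLO. We set $x=q_Br$ and $E=q_B^2p^2/m$, so that
\begin{equation}
D\equiv1+p^2=\frac{mk}{q_B^2}
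\end{equation}
to our accuracy. All formulas below are analytic in $p^2$ for $p^2>-1$.

Because $rV'=-(1-\epsilon)V$, the second term of Eq.~(\ref{kernel}) is $(4+\kappa-\epsilon)V/(6m)$. It requires one integral,
\begin{equation}
W=\int_0^\infty\!\frac{dx}{x}\,(1+\epsilon L)\,u_1u_p .
\end{equation}
Here $u_p=x\varphi_E$ solves $u''+[p^2+2(1+\epsilon L)/x]u=0$, $u_1$ is the solution at $p^2=-1$, and both have unit slope at the origin. Define
\begin{align}
\sigma(\lambda)&=(\lambda^2+p^2)\int_0^\infty\!dx\,e^{-\lambda x}u_p,\nn\\
J(\lambda)&=\int_0^\infty\!\frac{dx}{x}\,e^{-\lambda x}L\,u_p .
\end{align}
The Laplace transform of the Schr\"odinger equation is
\begin{equation}
\sigma'=\frac{2\sigma}{\lambda^2+p^2}-2\epsilon J',\qquad\sigma(\infty)=1.
\label{laplace}
\end{equation}
At $\epsilon=0$ its solution is $\sigma=e^{-\tau}$, with
\begin{equation}
\tau(\lambda)=\frac2p\arctan\frac p\lambda,\qquad T\equiv\tau(1),\qquad\mathcal S\equiv e^{-T}.
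\end{equation}
Since $u_1=xe^{-x}$ at this order, $W=\mathcal S/D$. The function $\mathcal S$ is the Stobbe factor familiar from the photoeffect~\cite{Stobbe}.

At LO, $V_{\rm hf}=8\pi C_F\alpha_s\delta^3(\mathbf r)/(3m^2)$, and the ground-state hyperfine splitting is $\Delta=2C_F\alpha_sR_1(0)^2/(3m^2)$. Equation~(\ref{fact}) becomes
\begin{equation}
I_\pm^{\rm LO}=\frac{\Delta}{k}\,\frac{R_n(0)}{R_1(0)}\,(\pm1-\mathcal S).
\label{LO}
\end{equation}
For the Coulombic $2S$ level, $p^2=-1/4$ and $\mathcal S=1/9$. For the levels bound by confinement, $p\to0$ in the heavy-quark limit, and $\mathcal S\to e^{-2}$ for all of them.

It is instructive to compare Eq.~(\ref{LO}) with Ref.~\cite{JXZ}. Energy conservation gives the initial pair a momentum $q$ with $q^2\approx mk-q_B^2$. The integral is dominated by $r\lesssim1/\sqrt{mk}$, so $kr\lesssim\sqrt{k/m}$ remains small however energetic the photon is on the scale $mv^2$. In this limit the amplitude of Ref.~\cite{JXZ} reduces to $C_F\alpha_s\langle1/(3mr)\rangle$. Up to a sign, this amounts to replacing $\pm1-\mathcal S$ by $\mathcal S/2$ in Eq.~(\ref{LO}). The hyperfine term is absent, and the two directions of the transition have equal amplitudes.

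The disagreement can be settled directly in QCD. For $p\gg1$ we have $\mathcal S\to1$, and the four one-gluon-exchange diagrams of Ref.~\cite{JXZ} must reproduce Eq.~(\ref{LO}). We evaluate them on shell, without expanding. In the center-of-mass frame let the initial quark and antiquark have momenta $p_{1,2}$ and velocities $\pm\beta\mathbf n$, and let each final constituent carry $\ell=(p_1+p_2-k)/2$. Take the photon along $z$, its polarization $\varepsilon$ along $x$, and the spin-one polarization $e$ along $y$. With $c=n_z$, the denominators are $2\ell\cdot k=2q^2$, $2p_1\cdot k=2q^2(1-\beta c)$ and $(p_2-\ell)^2=-q^2(1-\beta c)$. Emission from the quark is proportional to
\begin{equation}
\frac{\bar v(p_2)\gamma_\mu\Pi}{1-\beta c}\Big[\slashed\varepsilon\slashed k\gamma^\mu+\gamma^\mu\frac{\slashed k\slashed\varepsilon-2\varepsilon\cdot p_1}{1-\beta c}\Big]u(p_1),
\end{equation}
where $\Pi=\gamma_5(\slashed\ell+m)$ or $\slashed e(\slashed\ell+m)$. Emission from the antiquark doubles the result. Reducing to two-component spinors, with $\nu=\sqrt{1-\beta^2}$, we find up to a common factor
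\begin{align}
B_+&=\frac{1+\beta c-(1-\nu)n_y^2}{1-\beta c}\nn\\
&\quad+\frac{1-\beta c-2\nu^2-(1-\nu)(1+2\nu)n_y^2-\beta^2n_x^2}{(1-\beta c)^2},\nn\\
B_-&=\frac{2-\nu^2}{1-\beta c}-\frac{\nu^2}{(1-\beta c)^2}.
\end{align}
With $A=\artanh(\beta)/\beta$, the $S$-wave averages are
\begin{align}
\overline B_+&=\frac{(3-\beta^2)A-3}{2(1+\nu)}=\frac{\beta^4}{15}+\cdots,\nn\\
\overline B_-&=(1+\beta^2)A-1=\frac{4\beta^2}{3}+\cdots.
\end{align}

The first fraction in $B_\pm$ tends to 1 at threshold. It describes Coulomb exchange followed by magnetic emission, for which $I=-C_F\alpha_sR_1(0)R_n(0)/(q^2k)$. The last factor in Eq.~(\ref{LO}) should thus equal the threshold limit of $-3\overline B_\pm/(2\beta^2)$. These limits are $0$ and $-2$, as required. The term kept in Ref.~\cite{JXZ} is the one linear in $\beta$, namely $-\beta c$ times the gluon propagator $1/(1-\beta c)$. It averages to $-\beta^2/3$, which gives the value $1/2$ noted above, and is of the same order as the terms that were dropped.

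Having confirmed the leading order, we proceed to NLO. Write
\begin{equation}
W=\frac{\mathcal S}{D}\,(1+\epsilon w),\qquad w=w_i+w_f,
\end{equation}
where $w_i$ comes from the correction to $u_p$ and $w_f$ collects the rest. Solving Eq.~(\ref{laplace}) to first order and integrating by parts gives
\begin{equation}
w_i=2\int_1^\infty\!d\lambda\,e^{\tau}J'=\int_0^T\!d\tau\,N(\tau)-N(T),
\label{wi0}
\end{equation}
with $N=2e^\tau J$. To find $J$ we use
\begin{equation}
\frac{L(x)}{x}=\int_0^\infty\!dt\,e^{-tx}\Big(\ln\frac2t-1\Big)
\label{Lrep}
\end{equation}
and change variables from $\lambda'=\lambda+t$ to $y=\tau(\lambda')$. With $\zeta(y)=(2/p)\sin(py/2)$ and $b=\ln\zeta$, one has
\begin{equation}
\frac{\sigma(\lambda')\,d\lambda'}{\lambda'^2+p^2}=-\frac{e^{-y}}{2}\,dy,\qquad
\frac t2=\frac{\zeta(\tau-y)}{\zeta(\tau)\,\zeta(y)} .
\end{equation}
The logarithm splits into three pieces, and
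\begin{equation}
N=(e^\tau-1)\big[b(\tau)-1\big]+\int_0^\tau\!dy\,(e^{\tau-y}-e^y)\,b(y).
\end{equation}
Insertion in Eq.~(\ref{wi0}) gives
\begin{align}
w_i&=\int_0^T\!dy\,b(y)\big[(2-T+y)e^y-2\big]\nn\\
&\quad+T-(e^T-1)\,b(T).
\end{align}
The square bracket is the second derivative of $(y-T)(e^y-1-y)$, while $b''=-1/\zeta^2$ and $\zeta(T)=2/\sqrt D$. Two integrations by parts leave
\begin{equation}
w_i=\int_0^T\!\!dy\,\frac{(T-y)(e^y-1-y)}{\zeta(y)^2}+T\Big(1+\frac12\ln\frac D4\Big).
\label{wi}
\end{equation}

For the ground state put $u_1=xe^{-x}(1+\epsilon f)$, so that $xf''+2(1-x)f'=-2L$ with $f(0)=0$. The normalizable solution is
\begin{align}
f(x)&=\int_0^\infty\frac{dt}{t}\,(1-e^{-tx})\,j(t),\nn\\
j(t)&=\Big(1+\frac t2\Big)\ln\Big(1+\frac2t\Big)-1 .
\end{align}
Indeed, by Eq.~(\ref{Lrep}) the differential equation is equivalent to $(2+t)j-2\int_0^tj=2\ln(2/t)-2$, which this $j$ satisfies. Now $w_f$ is the average of $f+L$ with weight $e^{-x}u_p$, and
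\begin{equation}
L(x)=\int_0^\infty\frac{dt}{t}\Big[\frac{4}{(2+t)^2}-e^{-tx}\Big].
\end{equation}
For $t=(1-y)/y$, the average of $e^{-tx}$ is $y^2\Phi(y)$, where
\begin{equation}
\Phi(y)=\frac{D}{1+p^2y^2}\,\exp\Big(T-\frac2p\arctan py\Big).
\end{equation}
The integral with $\Phi$ set to 1 is elementary. Separating it, we obtain
\begin{equation}
w_f=\frac{\pi^2}{4}+\ln2-\int_0^1\!dy\,\frac{1+y}{1-y}\,\big[\Phi(y)-1\big]\artanh y .
\label{wf}
\end{equation}

The remaining ingredient is the one-loop hyperfine potential~\cite{hf}. At momentum transfer $Q$ it reads\footnote{Two-gluon annihilation also gives the singlet potential an imaginary part. At this order it changes only the phase of $I_\pm$, and we omit it.}
\begin{align}
\tilde V_{\rm hf}&=\frac{8\pi C_F\alpha_s}{3m^2}\Big\{1+\frac{\alpha_s}{\pi}\Big[c_{\rm hf}+\frac{\beta_0}{2}\ln\frac\mu Q+\frac{7C_A}{4}\ln\frac Qm\Big]\Big\},\nn\\
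c_{\rm hf}&=\frac{11C_A}{18}-\frac{C_F}{2}-\frac{5T_Fn_f}{9}+\frac32(1-\ln2)T_F .
\label{Vhf}
\end{align}
In the ground state the average of $\ln Q$ is $\ln2q_B+1$. Hence $\Delta=2C_F\alpha_sR_1(0)^2(1+\delta)/(3m^2)$, with
\begin{equation}
\delta=\frac{\alpha_s}{\pi}\Big[c_{\rm hf}+\frac{\beta_0}{2}\Big(\ln\frac{\mu}{2q_B}-1\Big)+\frac{7C_A}{4}\Big(\ln\frac{2q_B}{m}+1\Big)\Big].
\label{delta}
\end{equation}
Away from the origin, the Fourier transform of $\ln Q$ is $-1/(4\pi r^3)$. In the transition matrix element the average of $\ln Q$ is therefore larger by
\begin{align}
g&=\int_0^\infty\frac{dx}{x}\,e^{-x}\big(e^{-x}-\varphi_E\big)\nn\\
&=\int_1^\infty\!d\lambda\,\Big[\frac1{\lambda+1}-\frac{1-e^{-\tau(\lambda)}}{2}\Big].
\label{g}
\end{align}

We can now assemble Eq.~(\ref{fact}). Eliminating $R_1(0)^2$ in favor of $\Delta$ gives
\begin{equation}
I_\pm=(1+\kappa)\,\frac\Delta k\,\frac{R_n(0)}{R_1(0)}\,(\pm h-s),
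\label{main}
\end{equation}
where $h$ is the ratio of the two hyperfine matrix elements, each normalized at the origin, and
\begin{equation}
s=\frac{4+\kappa-\epsilon}{4(1+\kappa)}\,\frac{2q_B}{mC_F\alpha_s}\,\frac{DW}{1+\delta}.
\end{equation}
Expanding in $\alpha_s$, the explicit dependence on $\mu$ cancels, and
\begin{subequations}
\label{hs}
\begin{align}
h&=1+\frac{\alpha_s}{\pi}\Big(\frac{7C_A}{4}-\frac{\beta_0}{2}\Big)\,g,\\
s&=\mathcal S\Big\{1+\frac{\alpha_s}{\pi}\Big[\frac{7C_A}{4}\ln\frac{m}{2q_B}+c_s+\frac{\beta_0}{2}\,w\Big]\Big\},\\
c_s&=\frac{7\beta_0}{8}-\frac{3C_A}{2}+\frac{C_F}{8}-\frac32(1-\ln2)T_F .
\end{align}
\end{subequations}
For $n_f=3$, $c_s=3.31$. With Eq.~(\ref{lept}), the width is
\begin{align}
&\Gamma[n\,{}^3S_1\to1\,{}^1S_0+\gamma]\nn\\
&\quad=\frac43\,\alpha e_Q^2(1+\kappa)^2\,\frac{k\Delta^2}{m^2}\,\frac{M_n^2\,\Gamma_{ee}(nS)}{M_1^2\,\Gamma_{ee}(1S)}\,(h-s)^2 .
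\label{final}
\end{align}

Equations~(\ref{main})--(\ref{final}) are our main result. The functions $w$ and $g$ are the one-dimensional integrals (\ref{wi}), (\ref{wf}) and (\ref{g}), and some values are listed in Table~\ref{tab1}. For the Coulombic $2S$ level they reduce to $g=\frac13+\ln\frac34$ and
\begin{align}
w&=1+\frac{\pi^2}{6}-6\ln2+2\ln3+\ln^23-4\ln2\ln3\nn\\
&\quad-2\,{\rm Li}_2(-2)-{\rm Li}_2(-\tfrac13).
\end{align}

\begin{table}[b]
\caption{The functions entering the NLO kernel.}
\label{tab1}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$p^2$ & $-1/4$ & $0$ & $1$ & $3$\\ \hline
$\mathcal S$ & 0.111 & 0.135 & 0.208 & 0.298\\
$g$ & 0.046 & 0.058 & 0.10 & 0.17\\
$w$ & 2.03 & 1.86 & 1.40 & 0.88
\end{tabular}
\end{ruledtabular}
\end{table}

The limit $p^2\to-1$ provides a check of the NLO calculation. There $\mathcal S/D\to1/4$, and Eqs.~(\ref{wi}) and (\ref{wf}) give $w_i=w_f=\pi^2/6$. In the same limit $W$ becomes a ground-state expectation value, equal to $(1-\epsilon)q_B^3/R_1(0)^2$ by the virial theorem. It follows that $R_1(0)^2=4q_B^3[1-\epsilon(1+\pi^2/3)]$. Combined with Eqs.~(\ref{V}) and (\ref{delta}), this reproduces the known NLO hyperfine splitting of the ground state~\cite{Kniehl}.

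\begin{table*}[t]
\caption{Branching fractions of $\Upsilon(nS)\to\eta_b\gamma$. Masses, total widths and measured values are from Ref.~\cite{PDG}. We use $\Delta=61.7$~MeV and $\Gamma_{ee}=1.340$, $0.612$, $0.443$ and $0.272$~keV for $n=1,\dots,4$. The LO column has $\kappa=0$, $h=1$ and $s=\mathcal S$, with the same $q_B$ as at NLO. The entries from Ref.~\cite{JXZ} are those for the Cornell potential.}
\label{tab2}
\begin{ruledtabular}
\begin{tabular}{lcccccccc}
Decay & $k$ (MeV) & $p^2$ & $1-\mathcal S$ & $h-s$ & $\mathcal B$ (LO) & $\mathcal B$ (NLO) & $\mathcal B$ (Ref.~\cite{JXZ}) & $\mathcal B$ (Exp.)\\ \hline
$\Upsilon(2S)\to\eta_b\gamma$ & 605 & 0.79 & 0.81 & 0.60 & $11\times10^{-4}$ & $6.5\times10^{-4}$ & $1.4\times10^{-4}$ & $(5.5^{+1.1}_{-0.9})\times10^{-4}$\\
$\Upsilon(3S)\to\eta_b\gamma$ & 912 & 1.69 & 0.76 & 0.52 & $17\times10^{-4}$ & $9.0\times10^{-4}$ & $3.7\times10^{-4}$ & $(5.1\pm0.7)\times10^{-4}$\\
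$\Upsilon(4S)\to\eta_b\gamma$ & 1115 & 2.29 & 0.73 & 0.48 & $13\times10^{-7}$ & $6.0\times10^{-7}$ & $4.3\times10^{-7}$ & --
\end{tabular}
\end{ruledtabular}
\end{table*}

For bottomonium we take $m=4.9$~GeV and $\kappa=0.045$. Solving Eq.~(\ref{V}) at $\mu=2q_B$ gives $\alpha_s=0.26$ and $q_B=1.29$~GeV. We use the physical photon energy for $k$, and interpolate $w$ and $g$ from Table~\ref{tab1} quadratically in $\ln D$. No parameter is fitted to the transitions. The results are shown in Table~\ref{tab2}.

The two parts of the kernel behave very differently. The hyperfine part $h$ stays within $1\%$ of unity, because almost all of its correction is absorbed in the measured $\Delta$. The part $s$ roughly doubles at NLO, mainly through the terms proportional to $\beta_0$. The data correspond to $h-s=0.55(6)$ for $2S$ and $0.39(4)$ for $3S$, so the correction has the right sign and accounts for most of the gap left at LO. The $2S$ rate agrees with experiment and with the lattice result~\cite{HPQCD}. The $3S$ amplitude remains about one third too large. The formula of Ref.~\cite{JXZ} is numerically closer for $3S$, but a factor of four too low for $2S$.

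These numbers should not be taken as precision predictions, and the difference between LO and NLO is a fair measure of their uncertainty. The values $p^2\sim1$ show that the scale separation is modest in bottomonium. Charm loops have been left out, and $\Upsilon(4S)$ lies above the open-flavor threshold. We do not apply the formula to charmonium, where the assumed hierarchy is still less plausible.

For the reverse spin flip, one multiplies Eq.~(\ref{final}) by 3 and replaces $h-s$ by $h+s$. Spin symmetry allows the same $R_n(0)$ to be used. For $\eta_b(2S)\to\Upsilon\gamma$, with $k=524$~MeV, we find $I_-\approx-0.12$ and a width of about $0.3$~keV, some thirty times the estimate of Ref.~\cite{JXZ}. The lattice calculation of Ref.~\cite{LW} also finds $I_-$ negative and larger in magnitude than $I_+$. Its value, $-0.059(4)$, is half of ours, but was obtained with tree-level coefficients and a hyperfine splitting of only 43~MeV. A new determination of this amplitude would be a sharp test of Eq.~(\ref{main}).

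The factorization (\ref{fact}) can be improved systematically. The natural next step is to evaluate it with the static potential to higher orders, as was done for Coulombic states in Ref.~\cite{PS}, since this would resum the large corrections to $s$. A complete treatment of the next order also needs the $\mathcal O(v^4)$ current. The argument leading to Eq.~(\ref{fact}) uses little beyond the small size of the final state. It should therefore extend to electric-dipole transitions such as $\chi_{bJ}(3P)\to\Upsilon\gamma$, with the derivative of the wave function at the origin as the long-distance factor.

\end{document}
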